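\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[paper=a4paper, margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{The degree of Gaussian graphical models without a $K_4$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian graphical model, projective degree, Lagrangian Grassmannian, equivariant multiplicity, series-parallel graph}

\begin{abstract}
We give an explicit recursive formula for the degree and the multidegree of the Gaussian graphical model of every graph without a $K_4$ minor. It computes the degree in polynomial time. For general graphs, and already for chordal ones, we prove that computing the degree is $\#\mathrm P$-hard.
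\end{abstract}
\maketitle

\section{Introduction}

Many statistical models are parametrized by rational maps, so their Zariski closures can be studied with the tools of algebraic geometry. After the dimension, the first invariant of such a variety is its degree. For the models considered here it also bounds the maximum likelihood degree from above \cite{SU}.

A centered Gaussian distribution is described by its covariance matrix $\Sigma$, or by its concentration matrix $K=\Sigma^{-1}$. Let $\Gamma$ be a simple graph on a set $V$ of $n$ vertices. We write $L(\Gamma)$ for the space of complex symmetric matrices $K$ with $K_{uv}=0$ whenever $u\ne v$ are not adjacent. The \emph{Gaussian graphical model} of $\Gamma$ consists of the distributions with $K\in L(\Gamma)$. Its variety is the cone
\[
L(\Gamma)^{-1}=\overline{\{K^{-1}: K\in L(\Gamma),\ \det K\neq 0\}}.
\]

\begin{Example}
For the complete bipartite graph $K_{2,3}$ we invert the matrices
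\[
\begin{pmatrix}
*&0&*&*&*\\ 0&*&*&*&*\\ {*}&*&*&0&0\\ {*}&*&0&*&0\\ {*}&*&0&0&*
\end{pmatrix}.
\]
This graph has no $K_4$ minor, but it is neither chordal nor outerplanar.
\end{Example}

When $L(\Gamma)$ is replaced by a generic linear space, the degree was determined in \cite{MMW,MMMSV}. Much less is known for graphs. The variety of a block graph is toric by a theorem of Misra and Sullivant \cite{MS}, so its degree is the volume of a polytope. For cycles, Dinu, Micha{\l}ek and Vodi\v{c}ka used complete quadrics to prove the following formula, conjectured by Sturmfels and Uhler \cite{SU}.

\begin{Theorem}[\cite{DMV}]\label{cycle}
For the $n$-cycle, $\deg L(C_n)^{-1}=\frac{n+2}{4}\binom{2n}{n}-3\cdot 2^{2n-3}$.
\end{Theorem}

Later, Conner, Han and Micha{\l}ek \cite{CHM} found a square-free initial ideal of $L(C_n)^{-1}$, and Dinu and Vodi\v{c}ka \cite{DV} computed the maximum likelihood degree of the cycle.

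We pass from cycles to all graphs without a $K_4$ minor, that is, to all graphs of treewidth at most two. They include the forests, the outerplanar graphs and the series-parallel graphs. Such a graph is assembled by series and parallel compositions. In Section~\ref{terminal} we attach to it variables $t_1,\dots,t_{4n-6}$ and a set of $O(n^2)$ \emph{states}. A state $s$ specifies, among other data, elements $a,a',\pi$ of $\{\pm t_i\}$. Its \emph{weight} $w_\Gamma(s)$ is a rational function, computed by one fixed rule for each of the two compositions (Definition~\ref{weights}). We put $|\pm t_i|=t_i$.

\begin{Theorem}\label{main}
Let $\Gamma$ be a graph on $n\ge2$ vertices without a $K_4$ minor. Then
\[
\deg L(\Gamma)^{-1}=\lim_{\tau\to\infty}\ (3n-6)!\,\tau^{3n-6}\sum_s w_\Gamma(s)\,
\frac{|a|+|a'|+a+\pi}{4\,|a|\,|a'|\,(|a|+|a'|)},
\]
where $t_i=\frac12+\frac i\tau$ for $i\le n$ and $t_{n+j}=j\tau$ for $j\geq1$. This expression can be evaluated in time polynomial in $n$. If $t_1,\dots,t_n$ are kept as variables, the limit is the $\mathbb Z^n$-graded multidegree of $L(\Gamma)^{-1}$ divided by $\prod_{i\le j\le n}(t_i+t_j)$.
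\end{Theorem}

One would like a formula of this kind for every graph. Our second result shows that none can be evaluated in polynomial time, unless $\mathrm{FP}=\#\mathrm P$. Recall that a \emph{split graph} is one whose vertices can be partitioned into a clique and an independent set. Split graphs are chordal, so their maximum likelihood degree is one.

\begin{Theorem}\label{hard}
Computing $\deg L(\Gamma)^{-1}$ is $\#\mathrm P$-hard under polynomial-time Turing reductions, even for split graphs $\Gamma$.
\end{Theorem}

The formula in Theorem~\ref{main} is a recursion with signs, and we do not rederive the closed expression of Theorem~\ref{cycle} from it. We leave open the complexity of the degree for graphs of treewidth three.

We work in the Lagrangian Grassmannian, which was applied to generic models in \cite{MMW}. Graphs are glued by symplectic reduction, as is customary for electrical networks, see \cite{BF}. The main point is that a subgraph attached at two vertices is seen by the rest of the graph only through a configuration in a four-dimensional symplectic space, and this configuration can degenerate in only two ways. This lets us model the variety by a tower of projective bundles and zero loci, in the spirit of Bott--Samelson resolutions.

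Section~\ref{lagrangian} collects the tools from equivariant intersection theory, and Section~\ref{terminal} states the recursion. In Section~\ref{geometry} we associate a variety $X(\Gamma)$ to a graph with two marked vertices and describe its behavior under the two compositions. Theorems~\ref{main} and~\ref{hard} are proved in Sections~\ref{proofmain} and~\ref{proofhard}.

\section{The Lagrangian Grassmannian}\label{lagrangian}

\subsection{Equivariant multiplicities}
Let a torus $T$ act on a projective scheme $Z$ so that no fixed point has a zero tangent weight. After inverting the nonzero characters, every equivariant Chow class can be written uniquely as $\zeta=\sum_z e_z(\zeta)[z]$, where $z$ runs over the fixed points. The rational function $e_z(\zeta)$ is the \emph{equivariant multiplicity} of $\zeta$ at $z$. We use the following standard properties, see \cite{Ross} and \cite[Section 4]{Brion}.
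\begin{itemize}
\item Under a proper push-forward, the multiplicities at the fixed points of a fiber add up. Under products of schemes, multiplicities multiply.
\item Capping with the top Chern class of a vector bundle multiplies $e_z$ by the product of the weights of the fiber. Pulling back to a projective bundle divides it by the product of the relative tangent weights.
\item The multiplicity $e_z[Z]$ is local. For a cone in a representation whose weights lie in an open half-space, the multiplicity at the origin is the multidegree divided by the product of the weights. It is also the leading term of the multigraded Hilbert series.
\end{itemize}

Give the entry $\sigma_{uv}$ of $\Sigma$ the weight $t_u+t_v$, and let $\ee_\Gamma(t)$ be the multiplicity of $L(\Gamma)^{-1}$ at the origin. Then
\begin{equation}\label{half}
\deg L(\Gamma)^{-1}=\ee_\Gamma(\tfrac12,\dots,\tfrac12).
\end{equation}

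\subsection{Ports}
To keep the pieces of a graph independent of each other, we allow a vertex to be observed several times. A set of \emph{ports} is a finite set $P$ with a surjection $v:P\to V$. Throughout, $C$ denotes a $P\times V$ matrix whose nonzero entries are exactly those in the positions $(i,v(i))$. We call these entries $c_i$. Put
\[
L(\Gamma,P)^{-1}=\overline{\{CK^{-1}C^T\}}\subset S^2\CC^P,
\]
where both $C$ and $K\in L(\Gamma)$ vary. Let $\ee_{\Gamma,P}$ be its multiplicity at the origin for $T=(\CC^*)^P$. The matrix $CK^{-1}C^T$ has the same image as $C$. Hence it determines $(K,C)$ up to \emph{rescaling} $(K,C)\mapsto(RKR,CR)$ by an invertible diagonal matrix $R$.

\begin{Lemma}\label{ports}
Let $P=\{1,\dots,n+k\}$, where $1,\dots,n$ lie over distinct vertices. Put $t_{n+j}=j\tau$, and let $(t_1,\dots,t_n)$ tend to a positive vector $t^0$ as $\tau\to\infty$. Then $k!\,\tau^k\,\ee_{\Gamma,P}$ tends to $\ee_\Gamma(t^0)$.
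\end{Lemma}
\begin{proof}
Let $\bigoplus_{d\in\mathbb N^V}\mathcal R_d$ be the coordinate ring of $L(\Gamma)^{-1}$. The coordinate ring of $L(\Gamma,P)^{-1}$ is generated by the $c_ic_j\sigma_{v(i)v(j)}$. So it equals $\bigoplus_{m\in\mathbb N^P}c^m\mathcal R_{d(m)}$, where $d(m)_u=\sum_{v(i)=u}m_i$. Apply the identity $h_d(z)=\sum_i z_i^d/\prod_{j\ne i}(1-z_j/z_i)$ for complete symmetric polynomials at each vertex. The leading terms of the Hilbert series then satisfy
\[
\ee_{\Gamma,P}=\sum_\rho\frac{\ee_\Gamma\big((t_{\rho(u)})_{u\in V}\big)}{\prod_{j\notin\rho(V)}(t_j-t_{\rho(v(j))})},
\]
where $\rho:V\to P$ runs over the sections of $v$. Every denominator has order $\tau^k$, and the section with image $\{1,\dots,n\}$ gives the asserted limit.

In every other numerator some argument $t_u$ tends to infinity. Now $2t_u\ee_\Gamma$ is the multiplicity of the hyperplane section $\sigma_{uu}=0$. By Gr\"obner degeneration it is a sum of reciprocals of products of weights, so it stays bounded. Thus these numerators tend to zero.
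\end{proof}

\subsection{Labels and choices of hyperplanes}
Let $\EE=\CC^P\oplus\CC^P$, with coordinates $(y,\xi)$ and symplectic form $\xi\cdot\tilde y-\tilde\xi\cdot y$. The torus acts with weight $t_i$ on the $y_i$-axis and $-t_i$ on the $\xi_i$-axis. The map $\Sigma\mapsto\{(\Sigma\xi,\xi)\}$ embeds $S^2\CC^P$ equivariantly as an open subset of the Lagrangian Grassmannian $LG(\EE)$. It sends $0$ to $\EE_+=\{y=0\}$.

The \emph{label} of a one-dimensional representation is minus its weight. Thus the axes of $\EE_+$ carry the \emph{positive} labels $t_i$, and the other axes carry the labels $-t_i$. If two lines have labels $x$ and $z$, the space of maps from the first to the second has weight $x-z$. We use the same letter for an invariant subquotient of $\EE$ and for its set of labels.

For sets of labels $Q\subset S$, the notation $S'\in[Q,S]$ means that we choose $S'=S\setminus\{z\}$ with $z\in S\setminus Q$. For a label $\ell$, the notation $S'\in[Q,S\mid\ell]$ means the same choice. The two kinds of choice come with different \emph{factors}, namely
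\begin{equation}\label{factors}
\prod_{x\in S'\setminus Q}\frac1{x-z}\qquad\text{and}\qquad\prod_{x\in S'\setminus Q}\frac{x-\ell}{x-z},
\end{equation}
respectively. Here is their geometric meaning.

\begin{Lemma}\label{kernel}
Let $Z$ be irreducible and generically reduced. Let $Q\subset S$ be equivariant vector bundles on $Z$, such that $S$ has distinct labels at each fixed point. Let $[Q,S]$ be the bundle of hyperplanes $S'\subset S$ containing $Q$. Let $\varphi:S/Q\to\ell$ be an equivariant map to a line bundle, which vanishes in codimension at least $k=\operatorname{rk}S/Q$. Let $[Q,S\mid\ell]\subset[Q,S]$ be the zero scheme of $\varphi|_{S'/Q}$.

Then $[Q,S\mid\ell]$ is irreducible, generically reduced and birational to $Z$. The multiplicities of $[Q,S]$ and $[Q,S\mid\ell]$ are those of $Z$ times the respective factors \eqref{factors}. A fixed point of $[Q,S]$ at which the second factor is nonzero lies on $[Q,S\mid\ell]$.
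\end{Lemma}
\begin{proof}
The zero scheme is given by $k-1$ equations in a $\PP^{k-1}$-bundle, so its components have dimension at least $\dim Z$. It maps isomorphically to $Z$ where $\varphi\ne0$, and the remaining part has dimension at most $\dim Z-1$. This proves the first claim. Its class is therefore the top Chern class of $\operatorname{Hom}(S'/Q,\ell)$, by \cite[Proposition 14.1]{Fulton}, which gives the multiplicities. Finally, an invariant section vanishes at each fixed point where the fiber has no zero weight.
\end{proof}

\section{Two-terminal graphs}\label{terminal}

A \emph{two-terminal graph} is a graph with a set of ports and an ordered pair $(\ta,\tb)$ of distinct vertices. There are two \emph{elementary} ones, the edge and the non-edge. Each has only the vertices $\ta,\tb$, with one port over each. Two-terminal graphs $\Gamma_1,\Gamma_2$ can be composed in two ways.
\begin{itemize}
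\item The \emph{parallel composition} identifies $\ta_1$ with $\ta_2$ and $\tb_1$ with $\tb_2$, and keeps these terminals. We require that the terminals are adjacent in at most one $\Gamma_i$.
\item The \emph{series composition} identifies $\tb_1$ with $\tb_2$ and has terminals $(\ta_1,\ta_2)$.
\end{itemize}
In both cases the set of ports is the disjoint union $P_1\sqcup P_2$.

\begin{Lemma}\label{decomposition}
A graph on $n\ge2$ vertices without a $K_4$ minor can be composed from $2n-3$ elementary graphs. Such a presentation can be found in polynomial time.
\end{Lemma}
\begin{proof}
The graph is a spanning subgraph of a $2$-tree, which can be found in polynomial time \cite{WC}. A $2$-tree has $2n-3$ edges. Take one of them, $\ta\tb$, as the pair of terminals. The $2$-tree is the parallel composition of this edge and of one graph for each triangle $\ta\tb\mathsf c$. That graph is the series composition of two smaller $2$-trees, with terminal edges $\ta\mathsf c$ and $\tb\mathsf c$. Continue by induction, and at the end replace the superfluous edges by non-edges.
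\end{proof}

In Theorem~\ref{main} we fix any such presentation. It has $4n-6$ ports, which we number as in Lemma~\ref{ports}.

\begin{Definition}
A \emph{state} is a quadruple $s=(a,b,N,\Pi)$. Here $N$ is a set of two labels belonging to different ports, and $a,b\in N$ are not necessarily distinct. We write $N=\{a,a'\}=\{b,b'\}$. Finally, $\Pi=\{a,\pi\}$ with $\pi\in\{a',-b'\}$.
\end{Definition}

\begin{Definition}\label{weights}
The \emph{weights} of a composed graph $\Gamma$ are
\begin{equation}\label{split}
w_\Gamma(s)=\frac{w_\infty}{a'+b'}\quad\text{if }\pi=a',\qquad\quad
w_\Gamma(s)=\bar w-\frac{w_\infty}{a'+b'}\quad\text{if }\pi=-b',
\end{equation}
where $\bar w$ and $w_\infty$ are the following functions of $(a,b,N)$.

For an elementary graph with ports $i,j$ over $\ta,\tb$, both functions vanish except at $(t_i,t_j,\{t_i,t_j\})$. There $(\bar w,w_\infty)$ is $(0,1)$ for the edge and $(1,0)$ for the non-edge.

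For a composition of $\Gamma_1$ and $\Gamma_2$, we sum over their states $s_1,s_2$ and over the sequences of choices listed below. Each summand is $w_{\Gamma_1}(s_1)w_{\Gamma_2}(s_2)$ times the product of the factors \eqref{factors}. A sequence is abandoned as soon as a factor is zero. It is counted only if all labels in $J$ are positive, and then it contributes to
\[
(a,b,N)=(G\setminus J,\ H\setminus J,\ U\setminus J).
\]

\emph{Parallel rule.} For $\bar w$, put $U=N_1\cup N_2$ and choose
\[
G\in[\{a_1,a_2\},U],\qquad H\in[\{b_1,b_2\},U],\qquad J\in[\emptyset,G\mid U\setminus H].
\]
For $w_\infty$, make the same choices and include the extra factor $\pi_1+b_1'+\pi_2+b_2'$.

\emph{Series rule.} For $\bar w$, make the following eight choices, where $\{m\}=(N_1\cup N_2)\setminus M$:
\[
\begin{array}{ll@{\qquad\quad}ll}
1.& M\in[\{a_1,a_2\},N_1\cup N_2], &5.& U\in[M,M\cup\{m,-m\}],\\
2.& A\in[\{a_1\},M\mid b_2'], &6.& G\in[A,U\mid-\pi_2],\\
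3.& B\in[\{a_2\},M\mid b_1'], &7.& H\in[B,U\mid-\pi_1],\\
4.& J_0\in[\emptyset,A\mid M\setminus B], &8.& J\in[J_0,G\mid U\setminus H].
\end{array}
\]
For $w_\infty$, make choices 1--4 and include the factor $(\alpha+\pi_2)(\beta+\pi_1)$, where $\{\alpha\}=M\setminus A$ and $\{\beta\}=M\setminus B$. Then put $U=\Pi_1\cup\Pi_2$, choose $G\in[A,U]$ and $H\in[B,U]$, and make choice 8.
\end{Definition}

Section~\ref{geometry} will show that all inclusions implicit in these rules hold along every sequence that is not abandoned.

\begin{Example}
Compose two edges in series, with port variables $(p,r)$ and $(q,z)$. For an edge, $\sum_s w(s)(x+\pi)=1$ for every $x$, so the numerators in choices 6 and 7 disappear. Consider the terms with $M=\{p,q,r\}$. Then $A=\{p,r\}$, $B=\{q,r\}$, $J_0=\{r\}$ and $U=M\cup\{u\}$ with $u=\pm z$. The remaining choices give the following outputs and factors $\kappa$.
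\[
\begin{array}{l|l}
(a,b,N)&\kappa\\ \hline
(p,q,\{p,q\}),\text{ only for }u=z& 1/((u-p)(u-q))\\
(u,q,\{u,q\})\text{ and }(p,u,\{p,u\})& -1/((u-p)(u-q))\\
(p,p,\{p,u\})& 1/((p-u)(q-p))\\
(q,q,\{q,u\})& 1/((q-u)(p-q))
\end{array}
\]
Each output contributes $\kappa/(2u(r-z))$ to $\bar w$. If $u=z$, it also contributes $\kappa/(r-z)$ to $w_\infty$. In the sum of Theorem~\ref{main} these terms add up to
\[
\frac1{r-z}\cdot\frac{p+q+2z}{8pqz(p+q)(p+z)(q+z)}.
\]
The other terms are obtained by exchanging $r$ and $z$. Multiplying by $r$ and letting $r\to\infty$, we find the multidegree $p+q+2z$. This is the multidegree of the quadric $\sigma_{12}\sigma_{23}-\sigma_{13}\sigma_{22}$, which defines the model of the path on three vertices.
\end{Example}

\section{Geometry of $X(\Gamma)$}\label{geometry}

Let $\Gamma$ be a two-terminal graph, and fix $K\in L(\Gamma)$ and $C$. For a vector $(Cx,\xi)\in\EE$ put $\eta=C^T\xi-Kx$. The pair $(x,\eta)$ takes all values in $\CC^V\oplus\CC^V$. Since $K$ is symmetric, the symplectic form on such vectors is $\eta\cdot\tilde x-\tilde\eta\cdot x$. Hence
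\[
I=\{(Cx,\xi):\eta=0,\ x_\ta=x_\tb=0\}
\]
is isotropic of dimension $|P|-2$, and $I^\perp=\{(Cx,\xi):\eta_u=0\text{ for }u\ne\ta,\tb\}$. The space $E=I^\perp/I$ has symplectic coordinates $x_\ta,x_\tb,\eta_\ta,\eta_\tb$. In $E$, let $a$ be the $\eta_\ta$-axis and $b$ the $\eta_\tb$-axis, and put $N=a+b$ and $\Pi=\{x_\tb=\eta_\tb=0\}$.

Let $\cF$ be the smooth projective variety of all $(I,a,b,N,\Pi)$ such that $I\subset\EE$ is isotropic of dimension $|P|-2$, the plane $N\subset I^\perp/I$ is Lagrangian, $a,b\subset N$ are lines, and $\Pi$ is a plane with $a\subset\Pi\subset b^\perp$. Forgetting $\Pi$ defines a $\PP^1$-bundle $\cF\to\bar\cF$. The fixed points of $\cF$ with $I\subset\EE_+$ are exactly the states.

\begin{Definition}
The variety $X(\Gamma)\subset\cF$ is the closure of the set of points obtained from all pairs $(K,C)$. It is $T$-invariant and carries two Cartier divisors, possibly empty:
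\[
\Delta=\{a=b\},\qquad D=\{\Pi=N\}.
\]
A composed graph $\Gamma$ is \emph{good} if $D\cap\Delta$ has codimension at least two and $e_s[X(\Gamma)]=w_\Gamma(s)$ for every state $s$.
\end{Definition}

The divisor $D$ is the zero scheme of $\Pi/a\to b^\perp/N$, which has weight $\pi+b'$. Outside $D\cup\Delta$ the plane $\Pi$ is not Lagrangian, because a Lagrangian $\Pi$ contains both $a$ and $b$.

For the non-edge, $X(\Gamma)$ is one fixed point, with $\pi=-b'$. For the edge it is a fiber of $\cF\to\bar\cF$. In both cases $\Delta$ is empty, and the elementary graphs are good.

\begin{Proposition}\label{root}
A general point of $X(\Gamma)$ determines $(K,C)$ exactly up to rescaling and changing $K_{\ta\ta},K_{\tb\tb}$. Moreover,
\[
\ee_{\Gamma,P}=\sum_s e_s[X(\Gamma)]\,\frac{|a|+|a'|+a+\pi}{4\,|a|\,|a'|\,(|a|+|a'|)}.
\]
\end{Proposition}
\begin{proof}
These modifications of $(K,C)$ do not move the point of $\cF$. In the bundle $LG(E)$ over $X(\Gamma)$, let $Y$ be the zero scheme of $\det(\Lambda\to E/\Pi)$, where $\Lambda$ is the tautological plane. Its fibers are hyperplane sections of a smooth three-dimensional quadric. They are integral surfaces, so $Y$ is integral.

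Over a general point, the fiber consists of the sums of a line in $\Pi$ and a line in $\Pi^\perp$. As $K_{\ta\ta}$ and $K_{\tb\tb}$ vary, the plane $\{\eta_\ta=\eta_\tb=0\}$ runs through a dense subset of this fiber. Its preimage in $I^\perp$ is the graph of $CK^{-1}C^T$, which determines $(K,C)$ up to rescaling. This proves the first claim. It also shows that $Y$ maps birationally onto the closure of $L(\Gamma,P)^{-1}$ in $LG(\EE)$.

The fixed points of $LG(E)$ above $\EE_+$ correspond to states, with $\Lambda=\{|a|,|a'|\}$. The relative tangent weights are $2|a|$, $2|a'|$ and $|a|+|a'|$. The equation of $Y$ has weight $|a|+|a'|+a+\pi$. Pushing forward gives the formula.
\end{proof}

We will first construct $I,a,b,N$ for a composition, and then recover $\Pi$ as follows. Let $Z$ be irreducible and generically reduced, with an equivariant morphism to $\bar\cF$. Suppose that it has an equivariant rational lift to $\cF$ which is birational onto $X(\Gamma)$. Let $\tilde Z\subset Z\times_{\bar\cF}\cF$ be the closure of the graph of the lift. The section $\{\Pi=N\}$ is a copy of $Z$, so its intersection with $\tilde Z$ is a cycle $Z_\infty$ of codimension one on $Z$. We call it the \emph{polar divisor}.

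\begin{Lemma}\label{polar}
For a triple $(a,b,N)$, let $\bar w$ and $w_\infty$ be the sums of $e_z[Z]$ and of $e_z(Z_\infty)$ over the fixed points $z$ above $(I,a,b,N)$, where $I\subset\EE_+$. Then $e_s[X(\Gamma)]$ is given by \eqref{split}. If $a\ne b$ at the general point of every component of $Z_\infty$, then $D\cap\Delta$ has codimension at least two in $X(\Gamma)$.
\end{Lemma}
\begin{proof}
There are two fixed points above $z$ in $Z\times_{\bar\cF}\cF$, and the multiplicities of $\tilde Z$ at them add up to $e_z[Z]$. At the one with $\Pi=N$, the equation of the section has weight $a'+b'$. So the multiplicity there is $e_z(Z_\infty)/(a'+b')$. Now push forward to $X(\Gamma)$. The last claim holds because $D$ is the image of the support of $Z_\infty$.
\end{proof}

For the rest of this section, $\Gamma$ is a composition of good graphs $\Gamma_1,\Gamma_2$. We write $X_i=X(\Gamma_i)$, and put the index $i$ on all objects that belong to it or are pulled back from it. A pair $(K,C)$ for $\Gamma$ comes from pairs $(K_i,C_i)$ with $K=K_1+K_2$. These are unique up to diagonal entries at terminals of the $\Gamma_i$, and $I\supset I_1\oplus I_2$. We work in the bundle $E_1\oplus E_2$ on $X_1\times X_2$, whose labels at each fixed point are distinct. Put
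\[
J=I/(I_1\oplus I_2),\qquad \bPi=\Pi_1\oplus\Pi_2,
\]
and let $G,H,U,\tilde\Pi\subset J^\perp$ be the preimages of $a,b,N,\Pi$.

\subsection{Parallel composition}

\begin{Proposition}\label{parallel}
The parallel composition of good graphs is good.
\end{Proposition}
\begin{proof}
For a pair $(K,C)$ we have $U=N_1\oplus N_2$. Inside $U$, the hyperplanes $G$ and $H$ are given by $\eta_{\tb_1}+\eta_{\tb_2}=0$ and $\eta_{\ta_1}+\eta_{\ta_2}=0$. Furthermore,
\[
J=G\cap H,\qquad \tilde\Pi=G+(\bPi\cap H^\perp).
\]
Let $Z'$ be the $\PP^1\times\PP^1$-bundle over $X_1\times X_2$ of all $G\in[a_1\oplus a_2,U]$ and $H\in[b_1\oplus b_2,U]$. Over $Z'$ put $Z=[0,G\mid U/H]$, with tautological subspace $J$.

The map $G\to U/H$ vanishes where $G=H$. Such a hyperplane contains $a_1,a_2,b_1,b_2$. In a fiber of $Z'$, this locus is therefore empty, a point or a curve, according as none, one or both of the equalities $a_i=b_i$ hold. So it has codimension at least three, and Lemma~\ref{kernel} applies.

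Rescaling $(K_1,C_1)$ at the terminals moves $(G,H)$ through a dense subset of its fiber. Thus the pairs $(K,C)$ give a dense subset of $Z$. By Proposition~\ref{root}, $Z$ is birational to $X(\Gamma)$. Its multiplicities give the rule for $\bar w$.

To find $Z_\infty$, split $b_i^\perp/a_i\cong N_i/a_i\oplus b_i^\perp/N_i$ locally. Then $\Pi_i/a_i$ is the graph of a rational homomorphism $\mu_i:b_i^\perp/N_i\to N_i/a_i$. It is regular outside $D_i$, and along $D_i$ its inverse is a local equation of $D_i$. The line $\tilde\Pi/G$ is the graph of the composite
\[
H^\perp/U\longrightarrow\bigoplus_i b_i^\perp/N_i\xrightarrow{\ \mu_1\oplus\mu_2\ }\bigoplus_i N_i/a_i\longrightarrow U/G.
\]
This composite is $g_1h_1\mu_1+g_2h_2\mu_2$, where $(g_1:g_2)$ and $(h_1:h_2)$ are the coordinates of $G$ and $H$. In particular, it is regular outside $D_1\cup D_2$.

Since $\Gamma_1$ is good, the count above shows that $\{G=H\}$ also has codimension at least three in the part of $Z'$ over $D_1\times X_2$. The preimage of this locus has codimension at least two in $Z$. So at the general point of each component of $D_1\subset Z$, the pair $(G,H)$ is general and $\mu_2$ is regular. The same holds with the indices exchanged. We conclude that $Z_\infty=(D_1+D_2)\cdot[Z]$, and that $G\ne H$ at its general points. This gives the rule for $w_\infty$, and Lemma~\ref{polar} finishes the proof.
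\end{proof}

\subsection{Series composition}
For a pair $(K,C)$ we now have
\[
J=\{x_{\ta_i}=\eta_{\ta_i}=0\ (i=1,2),\quad x_{\tb_1}=x_{\tb_2},\quad \eta_{\tb_1}+\eta_{\tb_2}=0\}.
\]
Moreover $G=J+a_1$, $H=J+a_2$, $U=G+H$, and
\begin{equation}\label{twoforms}
\tilde\Pi=G+\Pi_1=(H+\Pi_2)^\perp.
\end{equation}
We also use the subspaces $J_0=J\cap(N_1\oplus N_2)$, $A=J_0+a_1$, $B=J_0+a_2$ and $M=A+B$.

Starting from $X_1\times X_2$, we build a tower $Z_1,\dots,Z_8$ by choosing these subspaces one at a time:
\[
\begin{array}{ll@{\qquad\quad}ll}
1.& M\in[a_1\oplus a_2,N_1\oplus N_2], &5.& U\in[M,M^\perp],\\
2.& A\in[a_1,M\mid N_2/b_2], &6.& G\in[A,U\mid(\Pi_2/a_2)^*],\\
3.& B\in[a_2,M\mid N_1/b_1], &7.& H\in[B,U\mid(\Pi_1/a_1)^*],\\
4.& J_0\in[0,A\mid M/B], &8.& J\in[J_0,G\mid U/H].
\end{array}
\]
The maps $\varphi$ in steps 2, 3, 4 and 8 are the projections. In steps 6 and 7 they come from the symplectic form. They are well defined because $U$ is Lagrangian, $A\subset N_1\oplus b_2$ and $B\subset b_1\oplus N_2$. To apply Lemma~\ref{kernel}, we must show that each of the six maps vanishes in codimension at least two.

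Let $F_i\subset Z_4$ be the locus where $N_i\subset M$. Let $W\subset Z_4$ be the scheme where $M\perp\bPi$. It is cut out by the two pairings
\begin{equation}\label{pairings}
M/A\otimes\Pi_2/a_2\to\mathcal O,\qquad M/B\otimes\Pi_1/a_1\to\mathcal O.
\end{equation}
On $W$ we have $a_i\perp\Pi_i$, so $\bPi$ is Lagrangian and contains $M$. Hence $W$ is isomorphic to the subscheme $\{U=\bPi\}$ of $Z_5$.

\begin{Lemma}\label{first}
Lemma~\ref{kernel} applies in steps 2--4. The loci $D_i\cap F_i$ have codimension at least two in $Z_4$, and $W$ is empty or of pure codimension two. At the general point of each component of $W$ we have $A\ne B$, $A\ne\Pi_1$ and $B\ne\Pi_2$, and $X_1\times X_2$ is Cohen--Macaulay at the image of this point.
\end{Lemma}
\begin{proof}
The map in step 2 vanishes where $a_2=b_2$ and $M=N_1\oplus a_2$. The map in step 3 vanishes where $a_1=b_1$ and $M=a_1\oplus N_2$. These loci are disjoint and have codimension at least two. The map in step 4 vanishes where $A=B$. This forces $A=B=a_1\oplus a_2$ and $a_i=b_i$ for both $i$, and only $M$ remains free. So the codimension is again at least two.

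This description shows that the fibers of $Z_4\to X_1\times X_2$ are curves, except over $\Delta_1\times\Delta_2$, where they have dimension two. The fiber of $F_1$ is a point if $a_2\ne b_2$, and has dimension one otherwise. Recall that $D_i\cap\Delta_i$ has codimension at least two in $X_i$. It follows that
\[
W^+=(D_1\cap D_2)\cup(D_1\cap F_1)\cup(D_2\cap F_2)
\]
has codimension at least two in $Z_4$. Up to a subset of codimension at least three, it consists of the following loci and their mirror images:
\begin{enumerate}
\item[(a)] over $(D_1\setminus\Delta_1)\times(D_2\setminus\Delta_2)$, with $M$ arbitrary;
\item[(b)] over $(D_1\setminus\Delta_1)\times\Delta_2$, with $M=N_1\oplus a_2$ and $A$ arbitrary;
\item[(c)] over $D_1\times(X_2\setminus(D_2\cup\Delta_2))$, with $M=N_1\oplus a_2$.
\end{enumerate}
On $W$, the three-dimensional space $M$ lies in $(\Pi_1\cap N_1)\oplus(\Pi_2\cap N_2)$. Thus $W\subset W^+$ as sets. As $W$ is given by two equations, its components have codimension exactly two. It does not meet (c), where $\Pi_2$ is not Lagrangian.

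At a general point of (a) or (b) we have $A\ne B$, $A\ne N_1$ and $B\ne N_2$. Since $A,B\subset N_1\oplus N_2$, we also get $A\ne\Pi_1$ and $B\ne\Pi_2$. Finally, such a point lies over general points of divisors in $X_1$ and $X_2$, and every variety is Cohen--Macaulay outside a subset of codimension two.
\end{proof}

Let $W'\subset Z_7$ be the scheme $\{U=\bPi\}$. The maps in steps 6 and 7 vanish identically where $U=\bPi$. So $W'$ is the $\PP^1\times\PP^1$-bundle over $W$ of all $G\in[A,U]$ and $H\in[B,U]$.

\begin{Lemma}\label{second}
Lemma~\ref{kernel} applies in steps 6--8, and $W'\cap\{G=H\}$ has codimension at least three in $Z_7$.
\end{Lemma}
\begin{proof}
The map in step 6 vanishes where $\Pi_2\subset U$. If $\Pi_2\subset M$, we are over $D_2\cap F_2$. Otherwise $U=M+\Pi_2$ is determined, and $\Pi_2$ is Lagrangian, which is a proper closed condition on $Z_4$. In both cases the codimension in $Z_5$ is at least two.

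By symmetry, $\{\Pi_1\subset U\}$ has codimension at least two in $Z_5$. Over this locus, $Z_6\to Z_5$ has one-dimensional fibers only where $U=\bPi$, which has codimension at least three. This settles step 7.

The map in step 8 vanishes where $G=H$. In a fiber of $W'\to W$ this locus is a point if $A\ne B$, and a curve if $A=B$. By Lemma~\ref{first}, its intersection with $W'$ has codimension at least three in $Z_7$.

Now suppose that $G=H$ and $U\ne\bPi$. Then $a_1\oplus a_2\subset G\subset\bPi^\perp$, so $\bPi$ is Lagrangian. Hence $G=H=U\cap\bPi$ is determined by the point of $Z_5$, and it suffices to bound the codimension in $Z_5$. The points over $W$ have codimension at least two. Away from $W$ we have $M\not\subset\bPi$, so $U=M+G$. Thus $U$ lies in the isotropic space $M+(\bPi\cap M^\perp)$, and must equal it. So $U$ is determined by a point of $Z_4$ at which $\bPi$ is Lagrangian, and the codimension is again at least two.
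\end{proof}

\begin{Proposition}\label{series}
The series composition of good graphs is good.
\end{Proposition}
\begin{proof}
By Lemmas~\ref{first} and~\ref{second}, $Z=Z_8$ is irreducible and birational to the space of choices of $M$ and $U$ over $X_1\times X_2$. Rescaling $(K_1,C_1)$ at $\tb_1$ moves $M$, and changing the diagonal entry of $K$ at the glued vertex moves $U$. Thus the pairs $(K,C)$ give a dense subset of $Z$, and $Z$ is birational to $X(\Gamma)$ by Proposition~\ref{root}. Lemma~\ref{kernel} gives the rule for $\bar w$.

It remains to compute the polar divisor. If $\Pi_1\not\subset U$ or $\Pi_2\not\subset U$, one of the formulas \eqref{twoforms} shows that $\tilde\Pi$ is regular and different from $U$. So $Z_\infty$ lies over $W'$. By Lemma~\ref{second}, the preimage of $W'\cap\{G=H\}$ has codimension at least two in $Z$. Hence $G\ne H$ at the general points of $Z_\infty$, and near them $Z\to Z_7$ is an isomorphism.

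Consider a general point of a component of $W'$. The tower is a sequence of complete intersections in projective bundles. By Lemma~\ref{first}, $Z_7$ is therefore Cohen--Macaulay, and hence reduced, near this point. The same lemma gives $\Pi_1\not\subset G$ and $\Pi_2\not\subset H$, as $G$ and $H$ are general in their pencils. So both formulas \eqref{twoforms} define $\tilde\Pi$ as a subbundle. Since $U=U^\perp$, the three schemes
\[
\{\tilde\Pi=U\},\qquad\{\Pi_1\subset U\},\qquad\{\Pi_2\subset U\}
\]
coincide near our point. They are therefore all equal to $W'$.

Thus $Z_\infty$ is the strict transform of the cycle $[W']$. By Lemma~\ref{kernel}, it is obtained by performing step 8 over each component of $W'$. The cycle $[W']$ is the pull-back of $[W]$ to a $\PP^1\times\PP^1$-bundle. As $Z_4$ is Cohen--Macaulay at the general points of $W$, the class $[W]$ is the product of the classes of the two equations \eqref{pairings}. Their weights are $\alpha+\pi_2$ and $\beta+\pi_1$, and a fixed point where both weights are nonzero lies on $W$. This is the rule for $w_\infty$, and Lemma~\ref{polar} finishes the proof.
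\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Present $\Gamma$ as in Lemma~\ref{decomposition}. The elementary graphs are good, so $\Gamma$ is good by Propositions~\ref{parallel} and~\ref{series}. By Proposition~\ref{root}, the sum over states in the theorem equals $\ee_{\Gamma,P}$. Lemma~\ref{ports} with $k=3n-6$ gives the statement about the multidegree, and together with \eqref{half} it gives the degree.

For the running time, substitute the given values of the $t_i$ from the start. The labels become distinct Laurent polynomials in $\tau$. There are $2n-4$ compositions. Each involves $O(n^4)$ pairs of states, and a bounded number of choices for each pair. Every denominator in \eqref{factors} and \eqref{split} is a difference of two distinct labels. Let $\Psi$ be the product of all $O(n^2)$ such differences. Then one step of the recursion introduces only denominators dividing a fixed power of $\Psi$. So all weights can be written with denominator $\Psi^{O(n)}$. Their numerators are Laurent polynomials whose degrees, and the bit sizes of whose coefficients, are polynomial in $n$. The limit is read off from the leading coefficients of the final rational function.
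\end{proof}

\section{Proof of Theorem~\ref{hard}}\label{proofhard}

We use three reductions, each based on polynomial interpolation in the manner of Valiant \cite{Val}. For a diagram $\mathcal D\subset[k]\times[m]$ with $d\geq1$ boxes, let $Y_{\mathcal D}\subset Gr(k,k+m)$ be the closure of the set of row spaces of the matrices $(\mathrm{Id}_k\mid\Lambda)$, with $\Lambda$ supported on $\mathcal D$. Up to complementing $\mathcal D$, this is the diagram variety studied by Liu \cite{Liu} and Pawlowski \cite{Paw}. It has dimension $d$, and $\deg Y_{\mathcal D}$ denotes its Pl\"ucker degree. Let $\mathcal S$ and $\mathcal Q$ be the tautological sub- and quotient bundles, and consider the polynomial
\[
\phi_{\mathcal D}(x)=\int_{Y_{\mathcal D}}c(\mathcal Q)^x.
\]
We will use the following consequence of the definition of Segre classes \cite[Chapter 3]{Fulton}. Let $\mathcal V$ be a subbundle of a trivial bundle on a projective variety. If its total space maps birationally onto a cone in the fiber of the trivial bundle, then this cone has degree $\int c(\mathcal V)^{-1}$.

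\begin{Lemma}\label{red1}
Let $\Gamma_r$ be the split graph with clique $[k]\sqcup[r]$ and independent set $[m]$, whose remaining edges are the boxes of $\mathcal D$. Then $\deg L(\Gamma_r)^{-1}$ is a polynomial in $r\ge0$ with leading term $\deg Y_{\mathcal D}\cdot r^d/d!$.
\end{Lemma}
\begin{proof}
By the Schur complement formula, a general element of $L(\Gamma_r)^{-1}$ can be written uniquely as $F^T\Theta F+\Omega$. Here $\Theta$ is a general symmetric matrix indexed by the clique, and $\Omega$ is a general diagonal matrix supported on $[m]$. The matrix $F$ is $(\mathrm{Id}_{k+r}\mid\Lambda)$, where $\Lambda$ is general with support $\mathcal D$. Fix $\Lambda$, and let $S\in Y_{\mathcal D}$ be the corresponding point. Then the matrices $F^T\Theta F+\Omega$ fill the linear space
\[
(S^2S\oplus\CC^m)\oplus S^{\oplus r}\oplus S^2\CC^r.
\]
On a projective birational model of $Y_{\mathcal D}$, independent of $r$, the first summand extends to a subbundle $\mathcal V$ of the trivial bundle $S^2\CC^{k+m}$. So the degree is $\int c(\mathcal V)^{-1}c(\mathcal Q)^r$. This is a polynomial in $r$ with leading term $\frac{r^d}{d!}\int c_1(\mathcal Q)^d$.
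\end{proof}

\begin{Lemma}\label{red2}
Given an oracle for the Pl\"ucker degrees of diagram varieties, $\phi_{\mathcal D}$ can be computed in polynomial time.
\end{Lemma}
\begin{proof}
The varieties $Y_\lambda$ of Young diagrams are the Schubert varieties. Thus we can write $[Y_{\mathcal D}]=\sum_{|\lambda|=d}c_\lambda[Y_\lambda]$. By Pieri's rule, $\phi_{\mathcal D}(x)=\sum c_\lambda s_\lambda(1^x)$, where $s_\lambda$ is the Schur polynomial.

For $x\ge k$ and $r\geq0$, let $\mathcal D(x,r)$ be obtained from $\mathcal D$ by adding $x-k$ empty rows and then $r$ full columns. Its variety is the birational image of the Grassmann bundle $Gr(x,\mathcal S\oplus\CC^{x-k+r})$ over $Y_{\mathcal D}$. This operation is a flat pull-back followed by a proper push-forward, so it respects rational equivalence. Hence $[Y_{\mathcal D(x,r)}]=\sum c_\lambda[Y_{\lambda+(r^x)}]$.

The degree of $Y_\mu$ is the number of standard tableaux of shape $\mu$. If $\mu$ has at most $x$ rows, the hook formulas \cite{Mac} express it as $|\mu|!\,s_\mu(1^x)/\prod_{(i,j)\in\mu}(x+j-i)$. Since $s_{\lambda+(r^x)}(1^x)=s_\lambda(1^x)$, we obtain
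\[
\frac{\deg Y_{\mathcal D(x,r)}}{(d+rx)!}\prod_{i=1}^x\prod_{j=1}^r(x+j-i)=\sum_\lambda\frac{c_\lambda s_\lambda(1^x)}{\prod_{(i,j)\in\lambda}(x+r+j-i)}.
\]
Multiply by $\prod_{|l|<d}(x+r+l)^d$. The right side becomes a polynomial in $r$ of degree at most $2d(d-1)$, and its coefficient in this degree is $\phi_{\mathcal D}(x)$. We find this coefficient by interpolation in $r$. Doing so for $x=k,\dots,k+d$ determines $\phi_{\mathcal D}$.
\end{proof}

\begin{Lemma}\label{red3}
Given an oracle for the numbers $\phi_{\mathcal D}(3)$, the perfect matchings of a cubic graph can be counted in polynomial time.
\end{Lemma}
\begin{proof}
Let $\Upsilon$ be a cubic graph with $2\nu$ vertices, and let $\Upsilon'$ be obtained by subdividing each edge once. For $i,j\ge1$, put $k_v=i$ at the old vertices and $k_v=j$ at the new ones. Let $\mathcal D$ have one row for each vertex of $\Upsilon'$. It has one column for each edge $uv$ of $\Upsilon'$, with boxes in the rows $u$ and $v$. For each vertex $v$ it has $k_v-1$ further columns, each with a single box in row $v$.

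The total space of $\mathcal S^{\oplus3}$ over $Y_{\mathcal D}$ maps onto the closure of the set of matrices $(R\mid R\Lambda)$, where $R$ has three rows. This map is birational, because each column of $\mathcal D$ has at most two boxes. So $\phi_{\mathcal D}(3)$ is the degree of this cone. A general point of the cone consists of $k_v$ vectors on a line $\ell_v\subset\CC^3$ for each vertex, and a vector $y_{uv}\in\ell_u+\ell_v$ for each edge.

Over $\prod_v\PP^2$ consider the bundle $\bigoplus_v\ell_v^{\oplus k_v}\oplus\bigoplus_{uv}\CC^3$, and in its total space the equations $\ell_u\wedge\ell_v\wedge y_{uv}=0$. An equation becomes trivial exactly where $\ell_u=\ell_v$. Making the lines equal along a connected subgraph with $p\ge2$ vertices has codimension $2p-2$. Such a subgraph has at most $2p-3$ edges, since every subgraph of $\Upsilon'$ has a vertex of degree at most two. Thus the part of the zero scheme where some equation becomes trivial has less than the expected dimension. So the zero scheme is irreducible, generically reduced, of the expected dimension, and birational to our cone. Writing $h_v$ for the hyperplane classes and pushing forward from the projectivized bundle, we get
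\[
\phi_{\mathcal D}(3)=\int_{\prod\PP^2}\ \prod_v(1-h_v)^{-k_v}\prod_{uv\in E(\Upsilon')}(1+h_u+h_v).
\]
The right side is a polynomial in $i,j$ of degree at most $10\nu$. By interpolation we can compute its value at $i=0$, $j=-3$. For a new vertex with neighbors $u,v$, the coefficient of $h^2$ in
\[
(1-h)^3(1+h_u+h)(1+h_v+h)
\]
is $3h_uh_v-2$. So this value is the coefficient of $\prod_{u\in V(\Upsilon)}h_u^2$ in $\prod_{uv\in E(\Upsilon)}(3h_uh_v-2)$. It equals $3^{2\nu}(-2)^\nu$ times the number of $2$-factors of $\Upsilon$. In a cubic graph, the $2$-factors are the complements of the perfect matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Lemma~\ref{red1} and interpolation, an oracle for $\deg L(\Gamma)^{-1}$ on split graphs computes the Pl\"ucker degrees of diagram varieties in polynomial time. By Lemmas~\ref{red2} and~\ref{red3}, it then counts the perfect matchings of cubic graphs. Dagum and Luby \cite{DL} proved that this problem is $\#\mathrm P$-complete, even for bipartite cubic graphs.
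\end{proof}

\end{document}
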